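\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

{\theoremstyle{definition}\newtheorem{df}{Definition}[section]}
{\theoremstyle{definition}\newtheorem{rem}[df]{Remark}}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prob}[df]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ccp}{\C P^2\sharp\C P^2}

\title{On the smooth classification of quasitoric manifolds over a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two results on arbitrary quasitoric manifolds over a cube of any dimension:
(1) an isomorphism of cohomology rings is induced by a diffeomorphism whenever it is induced by a continuous map, and
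(2) every isomorphism of cohomology rings preserves the Pontrjagin classes.
We also give a condition on the characteristic matrix under which every isomorphism is induced by a diffeomorphism.
It is satisfied by all Bott manifolds, all $(\ccp)$-bundle type quasitoric manifolds, and all quasitoric manifolds over $I^3$.
\end{abstract}

\maketitle

\section{Introduction}

Quasitoric manifolds were defined by Davis and Januszkiewicz \cite{DJ}. They are the closed $2n$-manifolds with a locally standard $T^n$-action whose orbit space is a simple polytope.
Their cohomology rings can be read off from an integer matrix. Much of the work on their classification has been guided by the following question, which Masuda and Suh asked for toric manifolds \cite[Problem 6]{MS}.

\begin{prob}
Is every graded ring isomorphism between the integral cohomology rings of two quasitoric manifolds induced by a homeomorphism? Does it at least preserve the Pontrjagin classes?
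\end{prob}

Over the cube $I^n$ the following is known.
Hasui \cite{H} answered both questions affirmatively for $n=3$ and for $(\ccp)$-bundle type quasitoric manifolds.
For Bott manifolds, the second question was settled by Choi, Masuda, and Murai \cite{CMM}. The first was settled by Choi, Hwang, and Jang \cite{CHJ}, who built on work of Ishida \cite{I} and obtained diffeomorphisms.
In the opposite direction, Fu, Gong, Ivanov, and Li \cite{FGIL} recently found, for each $n\geq4$, two quasitoric manifolds over $I^n$ which have isomorphic cohomology rings but different homotopy types.
They distinguish them by \emph{strong zero-product pairs}. In degree two, these are the pairs $(a,b)$ for which $L_a\oplus L_b$ has a nowhere-zero section, where $L_a$ is the complex line bundle with first Chern class $a$.

Our main theorem says that over a cube there is no other obstruction, even to the existence of a diffeomorphism.
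Cohomology is integral throughout, and a quasitoric manifold carries the smooth structure inherited from its moment-angle manifold.

\begin{thm}\label{A}
Let $M$ and $M'$ be quasitoric manifolds over $I^n$ and $\varphi\colon H^*(M')\to H^*(M)$ a graded ring isomorphism.
Let $v'_i,v'_{n+i}\in H^2(M')$ be dual to the submanifolds over the $i$-th pair of opposite facets.
Then the following are equivalent:
\begin{itemize}
\item[(i)] $\varphi$ is induced by a diffeomorphism $M\to M'$;
\item[(ii)] $\varphi$ is induced by a continuous map $M\to M'$;
\item[(iii)] $(\varphi(v'_i),\varphi(v'_{n+i}))$ is a strong zero-product pair for $i=1,\ldots,n$.
\end{itemize}
In particular, homotopy equivalent quasitoric manifolds over $I^n$ are diffeomorphic.
\end{thm}

The second question has an affirmative answer over every cube.

\begin{thm}\label{B}
Every graded ring isomorphism between the cohomology rings of two quasitoric manifolds over $I^n$ preserves the total Pontrjagin class.
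Consequently, only finitely many diffeomorphism types of such manifolds share a given cohomology ring.
\end{thm}

As in \cite{H}, a quasitoric manifold over $I^n$ is given by a \emph{characteristic square} $\xi$. This is an integer matrix of order $n$ with diagonal entries $1$ and all principal minors $\pm1$.
Draw an arrow $i\to j$ when $i\neq j$ and $\xi_{ij}\neq0$. The strongly connected components of this graph are called \emph{blocks}, and a block \emph{lies over} another if a directed path leads from the former to the latter.
The manifold $M(\xi)$ is an iterated bundle with one fiber for each block; a block of size one gives the fiber $S^2$.
We call a block $D$ \emph{special} if it has a partition $D=A\sqcup B$ into nonempty sets such that the principal minor on each $S\subseteq D$ is $(-1)^{|S\cap A||S\cap B|}$.
The basic example is $\kappa^2=\left(\begin{smallmatrix}1&2\\1&1\end{smallmatrix}\right)$, which gives $\ccp$.

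\begin{thm}\label{C}
Suppose that no block of $\xi$ of size one lies over a special block which itself lies over another block.
Then, for any quasitoric manifold $M'$ over $I^n$, every graded ring isomorphism $H^*(M')\to H^*(M(\xi))$ is induced by a diffeomorphism.
\end{thm}

The hypothesis holds if $n\leq3$, if all blocks have size one, or if no block has size one.
Thus Theorem \ref{C} contains the theorem of \cite{CHJ} and both main theorems of \cite{H} (see Remark \ref{weh}), none of which is used in the proof.
It also applies to every quasitoric manifold over a cube which is not of bundle type.
The hypothesis cannot be dropped, by \cite{FGIL}. Iterating the construction of that paper, we see moreover that the finite number in Theorem \ref{B} can be exponentially large.

\begin{prop}\label{D}
For each $n\geq4$ there are $2^{n-3}$ pairwise non-homotopy equivalent quasitoric manifolds over $I^n$ with isomorphic cohomology rings.
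\end{prop}

The three theorems come from an algebraic statement, Theorem \ref{exchange}: any two presentations of the same ring by characteristic squares are connected by elementary moves.
These moves extend the twisting of projective bundles used in \cite{I,CHJ}, and the idea of matching two towers stage by stage also comes from \cite{H,CHJ}.
The main new difficulty lies in the blocks of size at least three, for which we use no classification.
We do not obtain a numerical test for condition (iii) in general.

The plan is as follows. Section 2 sets up the notation and defines the moves. Section 3 analyses the pairs of classes of degree two with zero product. In Section 4 we prove Theorems \ref{A} and \ref{B}, and in Section 5 we prove Theorem \ref{C} and Proposition \ref{D}.

\section{Preliminaries}

\subsection{Quasitoric manifolds over $I^n$}

Let $V$ be a free abelian group of rank $n$ and put $V_\Q:=V\otimes\Q$.
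We view the elements of $\Sym^2V_\Q$ as quadratic forms on the dual space and put $\partial_\phi(xy):=\phi(x)y+\phi(y)x$.
If $U\subseteq V_\Q$ is a subspace and $Q\in\Sym^2U$, then $\partial_\phi Q\in U$, and $\partial_\phi Q=0$ when $\phi$ annihilates $U$.

\begin{df}
A \emph{frame} on $V$ is a family $q=(q_1,\ldots,q_n)$ of products $q_i=x_iy_i\in\Sym^2V$ such that every choice of one factor from each $q_i$ is a basis of $V$.
The members of a frame are considered up to sign and order.
\end{df}

A family of $n$ products is a frame if and only if, for every field $k$, its members have no common nontrivial zero in $\Hom(V,k)$.
Hence, if $W$ is the subgroup spanned by a frame, every basis of $W$ consisting of products is a frame. We call it a \emph{frame of $W$}.

Put $T:=\Hom(V,S^1)$. For $a,b\in V$, let $S^3(a,b)$ be the unit sphere in the representation $\C_a\oplus\C_b$ of $T$.
For a frame $q$, the torus $T$ acts freely on $\calZ(q):=\prod_iS^3(x_i,y_i)$, and we put $M(q):=\calZ(q)/T$.
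As the moment-angle manifold of $I^n$ is $(S^3)^n$, the $M(q)$ are exactly the quasitoric manifolds over $I^n$ (see \cite[Section 2]{H}).
We identify $a\in V$ with the first Chern class of $L_a=\calZ(q)\times_T\C_a$. Up to sign, $x_i$ and $y_i$ are then the classes attached to a pair of opposite facets.
By \cite{DJ}, the ring $H^*(M(q))=\Sym V/(W)$ is torsion-free, $w_2=\sum(x_i+y_i)$, and
\begin{equation}\label{pont}
p(M(q))=\prod_i(1+x_i^2)(1+y_i^2)=\prod_i\bigl(1+(x_i+y_i)^2\bigr).
\end{equation}
In particular $W=W_\Q\cap\Sym^2V$, where $W_\Q:=W\otimes\Q$.

Given an isomorphism $\varphi$ as in Theorem \ref{A}, we use it to identify the second cohomology groups.
Then $M=M(q)$ and $M'=M(q')$ for two frames $q,q'$ of the same $W$, and any $T$-equivariant diffeomorphism $\calZ(q)\to\calZ(q')$ descends to a diffeomorphism inducing $\varphi$.

We say that $(a,b)$ is \emph{strong} for $q$ if there is a $T$-map $\calZ(q)\to S^3(a,b)$. This is equivalent to $(a,b)$ being a strong zero-product pair on $M(q)$.
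Such maps can be taken smooth, by approximating, averaging, and normalizing.
Conjugation and power maps in the two coordinates give $T$-maps $S^3(a,b)\to S^3(\alpha a,\beta b)$ for all $\alpha,\beta\in\Z$.

For $h\equiv r\bmod 2V$, put $S^3[h,r]:=S^3\bigl(\frac{h+r}2,\frac{h-r}2\bigr)$.
Up to equivariant diffeomorphism, this does not depend on the signs or the order of $h$ and $r$.
It is the group of unit quaternions with the action $p\mapsto e^{ih/2}pe^{ir/2}$. So multiplication is a $T$-map
\begin{equation}\label{quat}
S^3[h,r]\times S^3[-r,r']\to S^3[h,r'].
\end{equation}

\subsection{Blocks}

A \emph{vertex} of a frame is a choice, for each $i$, of which factor is called $x_i$.
After adjusting the signs of the $y_i$, we have $y_i=\sum_j\xi_{ij}x_j$ for a characteristic square $\xi$.
Interchanging $x_k$ and $y_k$ is called the \emph{pivot} at $k$.
Up to the signs of the rows and columns, it leaves the $k$-th row and column unchanged and replaces
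\begin{equation}\label{pivot}
\xi_{ij}\quad\text{by}\quad\xi_{ij}-\xi_{ik}\xi_{kj}\qquad(i,j\neq k).
\end{equation}
For $i\neq j$ we have $\xi_{ij}\xi_{ji}\in\{0,2\}$. We say that $i$ and $j$ are \emph{linked} at the vertex if this product is $2$.

For $S\subseteq[n]:=\{1,\ldots,n\}$, let $q_S:=(q_i)_{i\in S}$ and let $V_S\subseteq V_\Q$ be the span of the factors of these members.
Putting $x_j=0$ for all $j\notin S$ turns $q_S$ into a frame, the \emph{face} on $S$ at the given vertex.
A set $C$ is \emph{closed} if $\dim V_C=|C|$, or equivalently if no arrow leaves $C$. In that case $q_C$ is a frame on $V\cap V_C$.
Closed sets, and hence blocks, do not depend on the vertex.

A \emph{base} of a block $D$ is a closed set $C$ disjoint from $D$ such that $C\cup D$ is closed.
The face on $D$ is called the \emph{fiber} of $D$; it lives on $(V\cap V_{C\cup D})/(V\cap V_C)$.
A frame with only one block is \emph{irreducible}.

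\begin{lem}\label{restrict}
Let $C$ be closed and let $(a,b)$ be strong for $q$. Then the pair obtained from $(a,b)$ by putting $x_j=0$ for all $j\notin C$ is strong for $q_C$.
\end{lem}

\begin{proof}
The subtorus $\bigcap_{j\notin C}\ker x_j$ is identified with $\Hom(V\cap V_C,S^1)$ and fixes $(1,0)\in S^3(x_j,y_j)$ for $j\notin C$. Restrict the given map to $\calZ(q_C)\times\{(1,0)\}^{n-|C|}$.
\end{proof}

\begin{lem}\label{link}
If a block is divided into two nonempty parts, then at some vertex an index of one part is linked with an index of the other.
In particular, if no two indices of a set $S$ are linked at any vertex, then at each vertex $S$ has a total order $\prec$ such that $\xi_{ki}=0$ for $i\prec k$.
\end{lem}

\begin{proof}
Over all vertices, take a shortest directed cycle $i_1\to\cdots\to i_m\to i_1$ meeting both parts, and suppose $m\geq3$.
Number it so that it still meets both parts without $i_2$. By minimality $\xi_{i_1i_3}=0$.
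Also $\xi_{i_si_2}\xi_{i_2i_{s+1}}=0$ for $3\leq s\leq m$, where $i_{m+1}=i_1$. Otherwise our cycle would be covered by two shorter cycles through $i_2$, one of which would meet both parts.
By \eqref{pivot}, after the pivot at $i_2$ we have the cycle $i_1\to i_3\to\cdots\to i_m\to i_1$, a contradiction. Thus $m=2$.
The last assertion follows by applying the first to the face on $S$.
\end{proof}

A triple $\{i,j,k\}$ is \emph{twisted} at a vertex if the product $\pi$ of the principal minors of its $3\times3$ submatrix is $-1$.

\begin{lem}\label{triple}
{\rm(1)} If $\{i,j,k\}$ is twisted, then after pivots in the triple and renaming, $\xi_{ij}\xi_{jk}\xi_{ki}=-2$ and $\xi_{ji}=\xi_{kj}=\xi_{ik}=0$.

{\rm(2)} If it is not twisted, the pivot at $k$ does not change whether $i$ and $j$ are linked.
If moreover $k$ is linked with both $i$ and $j$, then $(\xi_{ij},\xi_{ji})$ is $(\xi_{ik}\xi_{kj},0)$ or $(0,\xi_{jk}\xi_{ki})$.
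\end{lem}

\begin{proof}
The number $1-\xi_{ij}\xi_{ji}$ is the product of the determinants of the four bases obtained by pivots at $i$ and $j$. Likewise $\pi$ is the product of the determinants of the eight bases obtained by pivots in the triple.
So $1-\xi_{ij}\xi_{ji}$ is unchanged by the pivots at $i,j$ and is multiplied by $\pi$ under the pivot at $k$.
Put $\rho:=\xi_{ij}\xi_{jk}\xi_{ki}$ and $\rho':=\xi_{ji}\xi_{kj}\xi_{ik}$.

If $\pi=-1$, we can pivot so that no pair is linked. Then $1+\rho+\rho'=-1$ and $\rho\rho'=0$, which gives (1).

If $\pi=1$ and all three pairs were linked, we would have $-5+\rho+\rho'=-1$ and $\rho\rho'=8$, which has no real solution.
So if $k$ is linked with $i$ and $j$, then
$\xi_{ij}\xi_{ji}=0=(\xi_{ij}-\xi_{ik}\xi_{kj})(\xi_{ji}-\xi_{jk}\xi_{ki})$. This gives (2).
\end{proof}

The first two sentences of this proof also show that $D=A\sqcup B$ is special if and only if, at every vertex, two indices of $D$ are linked exactly when they lie in different parts.

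\subsection{Moves}

\begin{df}
Let $\{h,r\}=\{x_i+y_i,\,x_i-y_i\}$, so that $4q_i=\pm(h^2-r^2)$.
Suppose that $r=a+b$ with $a,b\in V$, and that $ab$ lies in the span of the $q_j$ with $j\neq i$. Put $r':=a-b$.
Replacing $q_i$ by $(h^2-r'^2)/4=\pm q_i+ab$ is called the \emph{move} $r\mapsto r'$.
The move is \emph{realizable} if there is a $T$-map $g\colon\prod_{j\neq i}S^3(x_j,y_j)\to S^3(a,b)$.
It is a \emph{slide} along $q_k$ ($k\neq i$) if, up to signs and order, $(a,b)=(mx_k,my_k)$ for a positive integer $m$.
\end{df}

A move produces another frame $q'$ of $W$, and its inverse is a move of the same kind. Slides are realizable.
For a realizable move, take $g$ smooth and multiply the $i$-th coordinate by $g$ as in \eqref{quat}. This gives an equivariant diffeomorphism $\calZ(q)\to\calZ(q')$.

A member of a frame is an \emph{edge of weight} $\lambda\in\{1,2\}$ with \emph{ends} $\ell,\ell'\in V_\Q$ if its factors are $\lambda(\ell\pm\ell')/2$ up to sign.

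\begin{lem}\label{path}
Let $q_s$ $(1\leq s\leq m)$ be edges of weight $\lambda_s$ with ends $\ell_{s-1},\ell_s$, and let $\lambda_i$ be the largest weight.
Then slides replace $q_i$ by the edge of weight $\lambda_i$ with ends $\ell_0,\ell_m$, keeping the other members.
The new member is $\sum_s\pm(\lambda_i/\lambda_s)^2q_s$.
\end{lem}

\begin{proof}
For $s\neq i$, the moves $\lambda_i\ell_{s-1}\mapsto\lambda_i\ell_s$ and $\lambda_i\ell_s\mapsto\lambda_i\ell_{s-1}$ are slides along $q_s$. Use them to push the ends of $q_i$ outward.
\end{proof}

\section{Products which vanish in cohomology}

Fix a frame $q$. A \emph{relation} is a nonzero element $uv=\sum\gamma_iq_i$ of $W_\Q$ with $u,v\in V_\Q$. Its \emph{support} is $S:=\{i\mid\gamma_i\neq0\}$.
At any vertex, writing $u=\sum u_ix_i$ and $v=\sum v_ix_i$, we have
\begin{equation}\label{rel}
\gamma_i=u_iv_i,\qquad\gamma_i\xi_{ij}+\gamma_j\xi_{ji}=u_iv_j+u_jv_i\quad(i\neq j).
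\end{equation}
For $i,j\in S$ put $\alpha_{ij}:=u_j/u_i$ and $\beta_{ij}:=v_j/v_i$. Then \eqref{rel} reads
\begin{equation}\label{rel2}
\xi_{ij}+\alpha_{ij}\beta_{ij}\xi_{ji}=\alpha_{ij}+\beta_{ij}.
\end{equation}

\begin{lem}\label{square}
If $q$ is irreducible and $n\geq2$, then $W_\Q$ contains no nonzero square.
\end{lem}

\begin{proof}
Let $u=v$. By \eqref{rel}, $u_j=0$ and $\xi_{ij}=0$ for $i\in S$, $j\notin S$. So $S=[n]$.
By Lemma \ref{link} there is a linked pair at some vertex. For this pair, \eqref{rel2} is a quadratic equation in $\alpha_{ij}$ with discriminant $4-8<0$.
\end{proof}

\begin{lem}\label{elliptic}
The support of a relation contains no triple which is twisted at some vertex.
\end{lem}

\begin{proof}
Otherwise take $i,j,k\in S$ as in Lemma \ref{triple}(1), and put $s:=\alpha_{ij}/\xi_{ij}$ and $t:=\alpha_{jk}/\xi_{jk}$.
By \eqref{rel2}, $\beta_{ij}/\xi_{ij}=1-s$ and $\beta_{jk}/\xi_{jk}=1-t$, so $s,t\neq0,1$. The equation $\alpha_{ki}+\beta_{ki}=\xi_{ki}$ becomes
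\[\frac1{st}+\frac1{(1-s)(1-t)}=-2.\]
With $a:=2s-1\neq\pm1$ and $b:=2t-1$, this is $(a^2-1)b^2+4ab+5-a^2=0$.
Its discriminant in $b$ must be a square, so $e^2=a^4-2a^2+5$ for some $e\in\Q$.
Then $(a^2,ae)$ is a rational point of the elliptic curve $Y^2=X^3-2X^2+5X$.

After the substitution $X\mapsto X+1$, this is the curve 20A1 of \cite[Table 1]{Cr}, namely $Y^2=X^3+X^2+4X+4$. Its group of rational points has order $6$.
The affine rational points of our curve are therefore $(0,0)$, $(1,\pm2)$, and $(5,\pm10)$.
So $a=0$ and $e^2=5$, which is impossible.
\end{proof}

Let $D$ be a block with $|D|\geq2$ and let $i\in D$.
By Lemma \ref{link}, at some vertex an entry $\xi_{ij}$ with $j\in D\setminus\{i\}$ divides $2$.
Hence the images of $y_i+x_i$ and $y_i-x_i$ in the fiber of $D$ have divisibility $1$ or $2$. The two divisibilities agree, since the vectors are congruent modulo $2$; call the common value $\lambda_i$.
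Thus $q_i$ is an edge of weight $\lambda_i$ whose ends $(y_i\pm x_i)/\lambda_i$ are primitive in the fiber.

\begin{df}
Let $\Gamma_D$ be the graph whose edges are the $q_i$ ($i\in D$) and whose \emph{nodes} are their ends, taken up to sign. It is a forest, because the $q_i$ are linearly independent.
A \emph{chord} of $D$ is a nonzero multiple of $\ell^2-\ell'^2$, where $\ell$ and $\ell'$ are nodes in the same component.
\end{df}

A chord is a relation, supported on the path from $\ell$ to $\ell'$.
By Lemma \ref{path}, a chord which is primitive in $W$ is an edge with ends $\ell,\ell'$. Its coefficients are $\pm1$ at the heaviest edges of the path and $\pm4$ at the others.

\begin{lem}\label{steinitz}
If a family $q'_D$ of chords is a basis of the group spanned by $q_D$, then slides transform $q_D$ into $q'_D$ and keep the other members.
\end{lem}

\begin{proof}
Suppose that slides have brought us to a forest of edges with the same nodes and components, and that $q'_j$ is not yet one of its edges.
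Since $q'_D$ is independent modulo $2$, the coefficient of $q'_j$ is odd at some edge not belonging to $q'_D$.
That edge is a heaviest one on the path of $q'_j$, and Lemma \ref{path} replaces it by $q'_j$.
\end{proof}

The next lemma is the key to the blocks of large size.

\begin{lem}\label{key}
Let $D$ be a block with $|D|\geq2$ and base $C$. A relation whose support $S$ satisfies $S\subseteq C\cup D$ and $\emptyset\neq S\cap D\neq D$ is a chord of $D$.
\end{lem}

\begin{proof}
We may assume $C\cup D=[n]$.

\emph{Step 1.} Fix any vertex. Putting $x_j=0$ for $j\notin D\setminus S$ kills $uv$, so we may assume $v_m=0$ for all $m\in D\setminus S$.
Then \eqref{rel} gives $\xi_{im}=u_m/u_i$ for $i\in S\cap D$ and $m\in D\setminus S$.
As $D$ is a block, $u_{m_0}\neq0$ for some $m_0\in D\setminus S$.
For $m\in C$ we have $\xi_{mm_0}=0$, so \eqref{rel} gives $u_{m_0}v_m=0$. Hence $S\subseteq D$, and
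\begin{equation}\label{rankone}
v_m=0,\qquad\xi_{im}=u_m/u_i\qquad(i\in S,\ m\notin S).
\end{equation}
In particular, at every vertex:
\begin{itemize}
\item[($*$)] for each $m\notin S$, the entries $\xi_{im}$ ($i\in S$) are all zero or all nonzero.
\end{itemize}

\emph{Step 2.} By ($*$) and Lemmas \ref{triple}(1) and \ref{elliptic}, no triple with at least two indices in $S$ is ever twisted.
So links inside $S$ do not depend on the vertex, and links between $S$ and its complement are unchanged by pivots in $S$.

Suppose that $i\in S$ is linked with both $j\notin S$ and $k\in S$.
By Lemma \ref{triple}(2), $\xi_{kj}$ vanishes either before or after the pivot at $i$, while $\xi_{ij}$ does not. This contradicts ($*$).
Therefore the set of those $i\in S$ which are never linked with an index outside $S$ has no link with its complement in $D$. By Lemma \ref{link} it is empty.
Thus every $i\in S$ is linked with some $j\in D\setminus S$ at some vertex, and no two indices of $S$ are ever linked.

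\emph{Step 3.} By \eqref{rankone}, at each vertex the rows $(\xi_{im})_{m\in D\setminus S}$, $i\in S$, are nonzero multiples $\mu_i\mathbf z$ of one primitive integer vector $\mathbf z$.
We claim that $|\mu_i|$ is $1$ or $2$ and does not depend on the vertex.

The number $|\mu_i|$ is the divisibility of $y_i$ modulo the $x_k$ with $k\in C\cup S$, so it is unchanged by pivots outside $S$.
We may therefore assume that $i$ is linked with some $j\notin S$, and this persists under pivots in $S$. Then $\mu_i$ divides $\xi_{ij}$, which divides $2$.
Pivots in $S$ do not change $\mathbf z$, so it suffices to see that they preserve $|\xi_{ij}|$.
This is clear for the pivot at $i$. For $k\in S\setminus\{i\}$, one of $\xi_{ik}$ and $\xi_{ki}$ is zero. So the pivot at $k$ preserves one of $|\xi_{ij}|$ and $|\xi_{ji}|$, and their product remains $2$. This proves the claim.

\emph{Step 4.} Fix a vertex and order $S$ as in Lemma \ref{link}. By \eqref{rankone} we can rescale $u$ so that $u_i=1/\mu_i$ for $i\in S$.
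Let $i\prec k$. By Step 3 and \eqref{pivot}, $|\mu_i-\xi_{ik}\mu_k|=|\mu_i|$, so $\xi_{ik}$ is $0$ or $2\mu_i/\mu_k$.
By \eqref{rel2}, we have $\mu_kv_k=-\mu_iv_i$ in the first case and $\mu_kv_k=\mu_iv_i$ in the second.
Divide $S$ into $S_+$ and $S_-$ according to the sign of $\mu_iv_i$. Put $X_i:=x_i/\mu_i$ and $\zeta:=\sum_{m\notin S}u_mx_m$. For $i\in S_\pm$ we obtain
\[\frac{y_i-x_i}{\mu_i}=\zeta+2\sum_{k\in S_\pm,\ k\succ i}X_k,\qquad
\frac{y_i+x_i}{\mu_i}=\zeta+2\sum_{k\in S_\pm,\ k\succeq i}X_k.\]
These vectors are integral and primitive in the fiber, so they are the ends of $q_i$.
Hence $S_\pm$ is a path, possibly empty, from $\zeta$ to $\ell_\pm:=\zeta+2\sum_{k\in S_\pm}X_k$.
Finally, $2u=\ell_++\ell_-$ and $v$ is proportional to $\ell_+-\ell_-$.
\end{proof}

\begin{lem}\label{full}
If $q$ is irreducible, $n\geq2$, and some relation has support $[n]$, then $q$ is special.
\end{lem}

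\begin{proof}
By Lemmas \ref{elliptic}, \ref{triple}(2), and \ref{link}, the links form a graph on $[n]$ which is independent of the vertex, connected, and free of triangles.
It suffices to show that it has no induced path on four indices. Indeed, it then has diameter at most $2$ and no odd cycle, so it is complete bipartite.

Suppose that $1,2,3,4$ is an induced path.
The pivot at $2$ exchanges the two alternatives of Lemma \ref{triple}(2) for the pair $(1,3)$ and preserves those for $(2,4)$. The pivot at $3$ does the opposite.
So we may assume
\[\xi_{31}=\xi_{42}=0,\qquad\xi_{13}=\xi_{12}\xi_{23},\qquad\xi_{24}=\xi_{23}\xi_{34}.\]
The indices $1$ and $4$ are unlinked before and after the pivot at $3$. Hence $\xi_{14}\xi_{41}=0=(\xi_{14}-\xi_{13}\xi_{34})\xi_{41}$, and so $\xi_{41}=0$.
After the pivot at $2$ we have $\xi_{13}=0\neq\xi_{31}$, and the transposed argument shows that $\xi_{14}=0$ there.
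So at our vertex $\xi_{14}=\xi_{12}\xi_{24}=\xi_{12}\xi_{23}\xi_{34}$.

Put $\alpha_k:=\alpha_{k,k+1}/\xi_{k,k+1}$ and $\beta_k:=\beta_{k,k+1}/\xi_{k,k+1}$. These nonzero rational numbers satisfy, by \eqref{rel2},
\begin{gather*}
\alpha_k+\beta_k=1+2\alpha_k\beta_k\qquad(k=1,2,3),\\
\alpha_1\alpha_2+\beta_1\beta_2=\alpha_2\alpha_3+\beta_2\beta_3=\alpha_1\alpha_2\alpha_3+\beta_1\beta_2\beta_3=1.
\end{gather*}
Substituting $\beta_k=(\alpha_k-1)/(2\alpha_k-1)$ in $\alpha_1\alpha_2+\beta_1\beta_2=1$ gives
\[(2\alpha_1\alpha_2-1)(2\alpha_1\alpha_2-\alpha_1-\alpha_2)=0.\]
If $\alpha_1\alpha_2=1/2$, then $\beta_1\beta_2=1/2$. So $\alpha_3+\beta_3=2$ and $\alpha_3\beta_3=1/2$, which has no rational solution.
Hence the second factor vanishes, that is, $(\alpha_2,\beta_2)=(1-\beta_1,1-\alpha_1)$.
By symmetry $(\alpha_2,\beta_2)=(1-\beta_3,1-\alpha_3)$.
With $p:=\alpha_1\beta_1$, the last equation of the system becomes $1=\alpha_1^2(1-\beta_1)+\beta_1^2(1-\alpha_1)=1+p+2p^2$.
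So $p=-1/2$, $\alpha_1+\beta_1=0$, and $\alpha_1^2=1/2$, a contradiction.
\end{proof}

\section{Comparison of two frames}

\subsection{Closed subspaces}

For a subspace $U\subseteq V_\Q$, put $W_U:=W_\Q\cap\Sym^2U$.
The forms in $W$ have no common nontrivial complex zero. So their restrictions to any subspace $F$ of the dual span a space of dimension at least $\dim F$.
Taking for $F$ the annihilator of $U$, we get $\dim W_U\leq\dim U$.
We call $U$ \emph{closed} if equality holds. In that case $W_U$ is exactly the kernel of the restriction to $F$.

This notion depends only on $W$. If $C$ is a closed set for some frame $q$, then $V_C$ is closed and $W_{V_C}$ is spanned by $q_C$.
Since $W_U\cap W_{U'}=W_{U\cap U'}$, counting dimensions shows the following: if $U$ and $U'$ are closed, then so are $U\cap U'$ and $U+U'$, and $W_{U+U'}=W_U+W_{U'}$.

\begin{lem}\label{series}
Let $C$ be a closed set. After slides which keep $q_C$, there are closed sets $C=C_0\subsetneq\cdots\subsetneq C_m=[n]$ such that no closed subspace lies strictly between two consecutive subspaces $U_k:=V_{C_k}$.
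\end{lem}

We call such a chain a \emph{composition series} from $C$. Each $C_k\setminus C_{k-1}$ is then a block.

\begin{proof}
Over all frames obtained by such slides, choose a chain of closed sets with $m$ maximal.
Suppose that $U_{k-1}\subsetneq U\subsetneq U_k$ with $U$ closed. Then $D:=C_k\setminus C_{k-1}$ is a block with $|D|\geq2$.
Keeping the subspaces $U_j$, choose the frame so that $E:=\{i\in D\mid q_i\notin W_U\}$ is as small as possible.
Let $F$ be the annihilator of $U$ in $U_k^*$ and put $f:=\dim F$.
By Lemma \ref{square} applied to the fiber of $D$, we have $\dim U/U_{k-1}\geq2$, so $f\leq|D|-2$.

The restrictions $q_i|_F$ ($i\in E$) are nonzero and span a space of dimension $f$.
If $|E|=f$, then $C_k\setminus E$ is closed and lengthens the chain.
So there is a minimal subset $S\subseteq E$ on which these restrictions are dependent, and $|S|\leq f+1<|D|$.
Let $Q=\sum_{i\in S}\gamma_iq_i\in W_U$ be the dependency.

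We show that $Q$ is a product.
It is the pullback of the hyperbolic form $\sum\gamma_iX_iY_i$ under the map $\theta=(x_i,y_i)_{i\in S}\colon U_k^*\to\Q^{2|S|}$.
As $Q\in\Sym^2U$, the subspace $\theta(F)$ is orthogonal to the image of $\theta$; in particular it is totally isotropic.
On $F\cap\ker\theta$ the forms in $W_{U_k}$ span a space of dimension at most $f-(|S|-1)$. Hence $\dim(F\cap\ker\theta)\leq f-(|S|-1)$, that is, $\dim\theta(F)\geq|S|-1$.
So $Q$ factors through $\theta(F)^\perp/\theta(F)$, which is hyperbolic of dimension at most $2$ by Witt's theorem.

Thus $Q$ is a relation, and it is a chord by Lemma \ref{key}.
Lemma \ref{path} replaces some $q_i$ with $i\in S$ by a multiple of $Q$. This contradicts the minimality of $E$.
\end{proof}

\subsection{Irreducible frames}

\begin{lem}\label{special}
Let $q$ be irreducible and special. Then there is a plane $P\subseteq V_\Q$ with the following properties.
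\begin{itemize}
\item[(1)] $P\cap V$ has a basis $x,y$ such that $(xy,\,x^2-y^2)$ is the only frame of $W\cap\Sym^2P$.
\item[(2)] $\Gamma_{[n]}$ consists of a path from $x$ to $y$ and a path from $x+y$ to $x-y$. The $n-2$ interior nodes form a basis of $V_\Q/P$.
\item[(3)] The nonzero closed subspaces are the spans of $P$ and a set of interior nodes.
\end{itemize}
\end{lem}

\begin{proof}
Let $[n]=A\sqcup B$ be the partition, and order $A$ and $B$ as in Lemma \ref{link}.
For $i\in A$ and $j\prec m$ in $B$, Lemma \ref{triple}(2) gives $\xi_{jm}=\xi_{ji}\xi_{im}=2\xi_{im}/\xi_{ij}$.
Hence there are nonzero rational numbers $\mu_i,\nu_j$ with $\xi_{ij}=\mu_i\nu_j$ and $\xi_{jm}=2\nu_m/\nu_j$. Likewise $\xi_{ik}=2\mu_i/\mu_k$ for $i\prec k$ in $A$.
Put $X_i:=x_i/\mu_i$, $X_j:=\nu_jx_j$, $w:=\sum_{i\in A}X_i$, and $z:=\sum_{j\in B}X_j$. Then
\[y_i/\mu_i=z+X_i+2\sum_{k\in A,\ k\succ i}X_k,\qquad\nu_jy_j=2w+X_j+2\sum_{m\in B,\ m\succ j}X_m.\]
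So, up to scalar multiples of the nodes, $A$ is a path from $z$ to $z+2w$ and $B$ is a path from $w$ to $w+z$.
The interior nodes form a basis modulo $P:=\Q w+\Q z$.

By Lemma \ref{path}, slides give a frame containing the two chords which join the terminal nodes. These two chords form a frame on $P\cap V$.
By Lemma \ref{square}, any frame of $W\cap\Sym^2P$ is irreducible. So its characteristic square is $\kappa^2$ up to signs and order, and the frame is $(xy,\,x^2-y^2)$ for some basis $x,y$ of $P\cap V$.
This basis is orthonormal for the definite form $c\mapsto c^2\in\Sym^2(P\cap V)/(W\cap\Sym^2P)\cong\Z$. It is therefore unique up to signs and order. This proves (1) and (2).

By (2), $W_\Q$ is spanned by $W_P$ and one element $\ell^2-r^2$ for each interior node $\ell$, where $r\in P$ is a terminal node of its path. So the subspaces listed in (3) are closed.
Conversely, let $U\neq0$ be closed, and suppose that the squares of exactly $k$ interior nodes occur in elements of $W_U$.
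Applying $\partial_\phi$ shows that these nodes lie in $U$.
If $\dim U=k$, then $W_U$ consists of all diagonal forms in these nodes, contrary to Lemma \ref{square}.
So $\dim(W_U\cap W_P)\geq\dim U-k>0$.
The nonzero elements of $W_P$ have rank $2$, so $P\subseteq U$. The same inequality gives $\dim U\leq k+2$. This proves (3).
\end{proof}

\begin{prop}\label{fiber}
Let $q$ be irreducible with $n\geq2$, and let $q'$ be any frame of $W$. Then every member of $q'$ is a chord, and its support is a proper subset of $[n]$.
\end{prop}

\begin{proof}
If $q$ is not special, this follows from Lemmas \ref{full} and \ref{key}.
Let $q$ be special. Each chord is supported in one of the two paths of Lemma \ref{special}, so it suffices to show that the members of $q'$ are chords.
Sliding a chord along another chord moves one of its ends to a node of the same component. So the property to be proved is invariant under slides of $q'$, and we may assume that $q'$ has a composition series from $\emptyset$.

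By Lemma \ref{special}, $U_1=P$ and the first two members are chords.
For $k\geq2$ we have $U_k=U_{k-1}+\Q\ell$ for an interior node $\ell$, and the corresponding member is $z(z+c)$ with $c\in V\cap U_{k-1}$.
It is a multiple of $\ell^2-r^2$ modulo $W_{U_{k-1}}$, where $r\in P$.
Applying $\partial_\phi$ with $\phi$ annihilating $U_{k-1}$ gives $2z+c=m\ell$. Here $m\in\{\pm1,\pm2\}$, because $\ell$ is primitive and the coefficient of $z$ is $2$.

Now $c^2\equiv m^2\ell^2$ modulo $W_\Q$. In particular $c^2$ has no cross term involving an interior node, so $c$ either lies in $P$ or is a multiple of an interior node.
Modulo $W_\Q$, the square of a node is $x^2$ on one path and $2x^2$ on the other.
If $c\in P$, then $c\in\Z x\oplus\Z y$ has squared length $1$, $2$, $4$, or $8$, so it is a multiple of a terminal node.
In all cases $c=t\ell'$ for a node $\ell'$, with $t^2\ell'^2\equiv m^2\ell^2$.
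As $2$ is not a rational square, $\ell$ and $\ell'$ lie on the same path and $t=\pm m$.
Hence $4z(z+c)=m^2(\ell^2-\ell'^2)$ is a chord.
\end{proof}

The next lemma extends Ishida's result \cite[Theorem 3.1]{I} on sums of two line bundles over a Bott manifold.

\begin{lem}\label{strong}
Let $a,b\in V$ and $ab\in W$. If every special block contained in the support of $ab$ is closed, then $(a,b)$ is strong for $q$.
In particular, $(e,e)$ is strong whenever $e\in V$ and $e^2\in W$.
\end{lem}

\begin{proof}
The last assertion follows from the first. Indeed, by Lemma \ref{square} applied to the fibers, the support of $e^2$ contains no block of size at least two.

We use induction on $n$. The case $a=0$ or $b=0$ is trivial, and by the power maps we may assume that $a$ and $b$ are primitive.
Let $S$ be the support of $ab$, and let $D$ be a block whose complement $C$ is closed.
If $S\cap D=\emptyset$, apply the induction hypothesis to $q_C$.
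If $\emptyset\neq S\cap D\neq D$, then $ab$ is a chord by Lemma \ref{key}. It becomes a member of the frame after slides, so $(a,b)$ is strong.

Suppose that $D\subseteq S$ and $|D|=1$, the member being $z(z+c)$ with $c\in V_C$.
Write $a=\alpha(z+a')$ and $b=\beta(z+b')$ with $a',b'\in V_C$. Then $a'+b'=c$, and $a'b'\in W_\Q$ has support $S\setminus D$.
Since $a'+b'$ is integral, $a'$ and $b'$ have the same denominator $d$, and we may assume $\alpha=\beta=d$.
The pair $(da',db')$ is strong by induction, and $(dz,d(z+c))$ is strong by the power maps.
Applying \eqref{quat} with $h=d(2z+c)$, $r=dc$, and $r'=d(a'-b')$ shows that $(a,b)$ is strong.

Finally suppose that $D\subseteq S$ and $|D|\geq2$. By Lemma \ref{full} the block $D$ is special, hence closed.
Then $V_\Q=V_D\oplus V_C$, and $ab$ is the sum of a form in $\Sym^2V_D$ and a form in $\Sym^2V_C$.
The former has rank at least $2$ by Lemma \ref{square}, so the latter vanishes. We may thus assume $D=[n]$.
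If $n=2$, the Euler class $ab=0$ is the only obstruction to a nowhere-zero section over the $4$-manifold $M(q)$.
If $n\geq3$, then by Lemmas \ref{series} and \ref{special} slides give a frame with one closed block of size two and all other blocks of size one. The previous cases apply to this frame.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

\begin{thm}\label{exchange}
Let $q$ and $q'$ be frames of the same $W$.
\begin{itemize}
\item[(1)] They are connected by a sequence of moves.
\item[(2)] If there is a $T$-map $\calZ(q)\to\calZ(q')$, they are connected by a sequence of realizable moves.
\end{itemize}
\end{thm}

\begin{proof}
The hypothesis of (2) is preserved by realizable moves on either frame.
Suppose that $q_C=q'_C$ for a closed set $C\neq[n]$, possibly empty, and put $U:=V_C$. It suffices to enlarge $C$ by moves, which must be realizable in case (2).
By Lemma \ref{series}, we may assume that both frames have composition series from $C$.
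Let $(U_k)$ be the series of $q$, and let $U'\supsetneq U$ be the first step of the series of $q'$.

\emph{Case 1: $\dim U'/U\geq2$.}
Take $k$ minimal with $U'\subseteq U_k$ and put $D:=C_k\setminus C_{k-1}$.
The subspaces $U'\cap U_{k-1}$ and $U'+U_{k-1}$ are closed, so they equal $U$ and $U_k$ respectively.
Hence $|D|=\dim U'/U$ and $W_{U_k}=W_{U'}+W_{U_{k-1}}$.
For $i\in D$ and $\phi$ annihilating $U_{k-1}$, it follows that $\partial_\phi q_i=\phi(x_i)y_i+\phi(y_i)x_i\in U'$.
Since $|D|\geq2$, the factors $x_i,y_i$ are independent modulo $U_{k-1}$, so both lie in $U'$.
Thus $C\cup D$ is closed and $V_{C\cup D}=U'$.

The $|D|$ members of $q'$ in $W_{U'}\setminus W_U$ project to a frame on the fiber of $D$ with the same span as $q_D$.
By Proposition \ref{fiber} and Lemma \ref{key}, they are chords of $D$. They therefore form a basis of the group spanned by $q_D$.
By Lemma \ref{steinitz}, slides make the two frames agree on $C\cup D$.

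\emph{Case 2: $\dim U'/U=1$.}
Let $\calN$ be the set of $\ell\in V_\Q$ such that $\ell^2\in W_\Q+\Sym^2U$ and the image of $\ell$ in $V_\Q/U$ is a primitive vector of the lattice $V/(V\cap U)$.
It is nonempty: the first new member of $q'$ is $x(x+a)$ with $a\in U$, and $x+a/2\in\calN$.

Let $\ell\in\calN$ and take $k$ minimal with $\ell\in U_k$.
The subspace $U+\Q\ell$ is closed, so $U_k=U_{k-1}+\Q\ell$. The corresponding member of $q$ is $z(z+c)$ with $c\in V\cap U_{k-1}$.
Applying $\partial_\phi$ as before, and changing the signs of $z$ and $c$ if necessary, we get $2z+c=m\ell$.
Here $m$ is the divisibility of $2z+c$ modulo $U$. So $m=2$ if $c$ is even modulo $U$, and $m=1$ otherwise.
In particular, $2\ell\in V$ and $\calN$ is finite.
Since $c^2\equiv m^2\ell^2$ modulo $W_\Q$, one of the following holds:
\begin{itemize}
\item[(a)] $c\in U$, and the member is the edge of weight $2$ with ends $\ell$ and $c/2$;
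\item[(b)] $c=mt\ell_1$, where $\ell_1\in\calN\cap U_{k-1}$ and $t$ is a positive integer, odd if $m=1$.
\end{itemize}
In case (b) we have $\ell^2=t^2\ell_1^2$ in $H^4\otimes\Q$, and we repeat the argument with $\ell_1$. This descent ends in case (a). The same applies to $q'$.

Fix a norm on $H^4\otimes\Q$ and choose $\ell\in\calN$ with $\|\ell^2\|$ minimal.
The descent does not increase this norm. Following it in $q'$, we may therefore assume that $q'$ contains the edge of weight $2$ with ends $\ell$ and $a/2$, for some $a\in V\cap U$.

Now follow the descent from $\ell$ in $q$. If $\ell^2\neq0$ in $H^4\otimes\Q$, then $t=1$ at each step, by minimality.
If $\ell^2=0$, then all the vectors in the descent have square zero, and we argue as follows.
At a step of type (b), the vector $e:=m\ell_1$ lies in $V\cap U_{k-1}$, because $mt\ell_1$ and $2\ell_1$ lie in $V$ and $t$ is odd if $m=1$. Also $e^2\in W$.
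Let $t'\in\{0,1\}$ be congruent to $t$ modulo $2$. Then $te\mapsto t'e$ is a move, and it is realizable by Lemma \ref{strong} applied to $q_{C_{k-1}}$.
If $t'=0$, the new member is of type (a) with $c=0$, and we stop there.

In either case, $q$ now contains a path of edges from $\ell$ to some $c/2$ with $c\in V\cap U$, and the last edge has weight $2$.
By Lemma \ref{path}, after slides $q$ contains the edge of weight $2$ with ends $\ell$ and $c/2$.
We have $a\equiv2\ell\equiv c\bmod2V$. Moreover $(c^2-a^2)/4$ is the difference of two elements of $W$ and lies in $\Sym^2U$, so it is in the span of $q_C$.
Thus $c\mapsto a$ is a move. After it, the two frames agree on a closed set larger than $C$. This proves (1).

All the moves used so far are realizable, except possibly this last one.
Under the hypothesis of (2), just before it the pair $(\ell+a/2,\ \ell-a/2)$ is strong for $q$.
Apply Lemma \ref{restrict} at a vertex where $\ell-c/2$ is one of the $x_j$.
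It shows that $\bigl(\frac{c+a}2,\frac{c-a}2\bigr)$ is strong for $q_C$. So the last move is realizable too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (i) implies (ii).
Each bundle $L_{x'_i}\oplus L_{y'_i}$ over $M'=M(q')$ has a tautological nowhere-zero section, and pulling it back shows that (ii) implies (iii).
Condition (iii) gives a $T$-map $\calZ(q)\to\calZ(q')$. Theorem \ref{exchange}(2) then gives an equivariant diffeomorphism $\calZ(q)\to\calZ(q')$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A move keeps $h$, and in cohomology $(x_i+y_i)^2=(x_i-y_i)^2=h^2$. So it does not change the product \eqref{pont}, and the first assertion follows from Theorem \ref{exchange}(1).

Quasitoric manifolds are simply connected and formal \cite{PR}. By Sullivan \cite{S}, a closed simply connected formal manifold of dimension at least $5$ is determined up to finitely many diffeomorphism types by its integral cohomology ring and its Pontrjagin classes. (See \cite{W} for this consequence for quasitoric manifolds.)
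This gives the second assertion for $n\geq3$. For $n\leq2$ it follows from Theorem \ref{C}.
\end{proof}

\section{Strong cohomological rigidity}

\begin{proof}[Proof of Theorem \ref{C}]
Let $q$ satisfy the hypothesis. By Theorem \ref{A}, it suffices to show that the two factors of each member of each frame of $W$ form a strong pair for $q$. We use induction on $n$.

Let $C_0$ be the smallest closed set containing all the blocks of size one. Every special block in $C_0$ is closed, by hypothesis. So if $C_0=[n]$, Lemma \ref{strong} applies.
Otherwise there is a block $D$ outside $C_0$ whose complement $C$ is closed, and $|D|\geq2$. Put $U:=V_C$.

We claim that every frame of $W$ consists of a frame of $W\cap\Sym^2U$ and $|D|$ chords of $D$.
This holds for $q$, so by Theorem \ref{exchange}(1) it suffices to show that it is preserved by a move $r\mapsto r'$.
If the member being moved lies in $W_U$, then $h,r\in U$. The square of the image of $r'$ in the fiber of $D$ then lies in the span of the fiber frame, so $r'\in U$ by Lemma \ref{square}.
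Thus, whichever member is moved, the new frame still contains a frame of $W\cap\Sym^2U$.
Its other members project to a frame on the fiber of $D$. They are chords by Proposition \ref{fiber} and Lemma \ref{key}, which proves the claim.

The members in $W_U$ give strong pairs by the induction hypothesis for $q_C$. The chords give strong pairs by Lemma \ref{path}.
\end{proof}

\begin{rem}\label{weh}
Suppose that all blocks have size two, as for a $(\ccp)$-bundle type quasitoric manifold.
Each $\Gamma_D$ then consists of two disjoint edges, so the claim above shows inductively that $W$ has only one frame.
Every isomorphism is therefore induced by a map of $(S^3)^n$ which permutes and conjugates the coordinates. Such a map descends to a weakly equivariant diffeomorphism, and we recover \cite[Theorem 1.2]{H}.
\end{rem}

We turn to Proposition \ref{D}. The use of $S^2$-bundles over a $6$-manifold and of Rokhlin's theorem follows \cite{FGIL}; what we add is the count.
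Let $N$ be the quasitoric manifold over $I^3$ given by
\[q_1=xy,\qquad q_2=(x-y+3z)(x+y-z),\qquad q_3=z^2.\]
Put $u:=2x-y+4z$ and $v:=x+2y$. Then $uv=3q_1+2q_2+6q_3$.
In $H^*(N)$ we have $x^2-y^2+2xz+4yz=0$, $w_2=u+v$, and $p_1=3x^2+3y^2+4xz-8yz$.
Orienting $N$ by $x^2z=y^2z=1$, we find
\[x^3=-2,\qquad y^3=4,\qquad v^3=30,\qquad p_1v=6,\qquad u^2z=v^2z=5.\]

\begin{lem}\label{rokhlin}
For odd $\beta$, the pair $(u,\beta v)$ is not strong on $N$.
\end{lem}

\begin{proof}
This is the argument of \cite[Section 2]{FGIL}.
Suppose that $L_u\oplus L_{\beta v}$ has a nowhere-zero section. Perturb it so that its second component vanishes transversally along a closed oriented $4$-manifold $Y$.
The first component trivializes $L_u|_Y$, so $w_2(Y)=(u+v+\beta v)|_Y=0$.
But the signature of $Y$ is $(\beta p_1v-\beta^3v^3)/3=2\beta(1-5\beta^2)\equiv8\bmod16$.
This contradicts Rokhlin's theorem \cite{R} that the signature of a closed smooth spin $4$-manifold is divisible by $16$.
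\end{proof}

\begin{proof}[Proof of Proposition \ref{D}]
Let $V$ have basis $x,y,z,t_1,\ldots,t_{n-3}$ and let $U$ be the span of $x,y,z$ in $V_\Q$. Put $\beta_s:=2s-1$ and $h_s:=2t_s+u+\beta_sv$.
For $E\subseteq[n-3]$, let $q^E$ be the frame consisting of $q_1,q_2,q_3$ and
\begin{align*}
t_s(t_s+u+\beta_sv)&=\bigl(h_s^2-(u+\beta_sv)^2\bigr)/4&&(s\notin E),\\
(t_s+u)(t_s+\beta_sv)&=\bigl(h_s^2-(u-\beta_sv)^2\bigr)/4&&(s\in E).
\end{align*}
The two expressions differ by $\beta_suv$, so all these frames span the same $W$.

Let $g$ be an automorphism of $V$ preserving $W$. We show that it fixes every member of every $q^E$.
A vector whose square lies in $W_\Q+\Sym^2U$ belongs to $U$ or to a line $\Q h_s$.
In cohomology, $h_s^2=u^2+\beta_s^2v^2$ comes from $N$ and $h_s^2z=5+5\beta_s^2$. So the classes $h_s^2$ are nonzero and distinct.
Hence $g(z)\in U$, and Lemma \ref{square} applied to the fiber of $\{1,2\}$ gives $g(z)=\pm z$.
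By the same lemma, no closed subspace lies strictly between $\Q z$ and $U$, and so none lies strictly between $\Q z$ and $gU$.
The closed subspaces $gU\cap(U+\Q h_1+\cdots+\Q h_s)$, $0\leq s\leq n-3$, contain $z$ and increase to $gU$ by steps of dimension at most one. It follows that $gU=U$.

Modulo $z$, the map $g$ permutes $\pm x,\pm y$, by Lemma \ref{special}(1).
Since $g(x)g(y)=0$ and $xz,yz$ are independent in $H^4$, it permutes $\pm x,\pm y$ exactly.
The relation $x^2-y^2+2xz+4yz=0$ now forces $g|_U=\pm\mathrm{id}$.
Then $g$ fixes the class $h_s^2$, and $g(h_s)=\pm h_{s'}$ for some $s'$. So $s'=s$, and $g$ fixes all the members.

Suppose that $M(q^E)$ and $M(q^{E'})$ are homotopy equivalent. By the above, the factors of each member of $q^{E'}$ form a strong pair for $q^E$.
If $s\in E'\setminus E$, apply Lemma \ref{restrict} to $(t_s+u,\ t_s+\beta_sv)$ at a vertex of $q^E$ containing $t_s$. It shows that $(u,\beta_sv)$ is strong on $N$, contrary to Lemma \ref{rokhlin}.
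Hence $E'\subseteq E$, and $E'=E$ by symmetry.
\end{proof}

\end{document}
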